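# Memoryless Gossip Computes the Exact Average with O(n) Transmissions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study asynchronous gossip averaging on a random geometric graph with $n$ nodes, where each node stores only its current estimate. To reach accuracy $n^{-\alpha}$, geographic gossip uses $O(n^{3/2}\sqrt{\log n})$ radio transmissions. Path averaging, the best previous protocol, uses $\Theta(n\log n)$. We reduce this to $O(n)$, and show that $O(n)$ transmissions suffice even for the exact average. More generally, for every accuracy $0\le\varepsilon\le1/4$ and failure probability $\delta\le1/2$, we determine the optimal cost. It is $\Theta(n+n\log(1/\delta)/\log n)$ if all neighbours hear a transmission, and $\Theta(n\log(1/\delta))$ if only its addressee does. Neither bound depends on $\varepsilon$.

## 1. Previous results

Place $n$ nodes independently and uniformly in the unit square, and join two nodes if their distance is at most $r=\sqrt{\kappa\ln n/n}$. Here $\kappa\ge10$ is a fixed constant. Node $v$ holds a real number $x_v(0)$, and all nodes must learn the mean $\mu$.

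With extra memory and a coordinated schedule, a spanning tree solves this problem in $O(n)$ transmissions. Gossip protocols aim to do without both: nodes wake up at random and start short, independent rounds that update the estimates.

The table gives the known costs of reaching relative error $\varepsilon$ with probability $1-\varepsilon$.

| Protocol | Transmissions | Extra state or schedule |
|---|---|---|
| Nearest-neighbour gossip [1] | $\Theta(n^2\log(1/\varepsilon)/\log n)$ | none |
| Geographic gossip [2] | $O(n^{3/2}\log(1/\varepsilon)/\sqrt{\log n})$ | none |
| Cluster-based lifted chains [3] | $O(n^{3/2}\log(1/\varepsilon)/\log^{3/2}n)$ | extra registers |
| Affine gossip [4] | $n(\log(n/\varepsilon))^{O(\log\log n)}$ | counters, on/off states |
| Multiscale gossip [5], for $\varepsilon=n^{-\alpha}$ | $O(n\log\log n\,\log(1/\varepsilon))$ | ordered phases |
| Path averaging [6] | $\Theta(n\log(1/\varepsilon))$ | none |
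| **This paper** | $\Theta(n+n\log(1/\varepsilon)/\log n)$ | **none** |

To our knowledge, the best previous bound is that of Bénézit, Dimakis, Thiran and Vetterli [6], proved for box routing on the torus. It has been regarded as optimal; the survey [7] calls it "clearly minimal". Known bounds for gossip that exploits overhearing [8, 9], and for token-based protocols [10], do not improve on it.

## 2. Model and new results

### The model

As in [1, 2, 6], nodes have independent Poisson clocks, each tick starts a round, rounds do not overlap, and links are reliable. Thus every round has a uniformly random *initiator*. A round is a sequence of slots, each containing at most one transmission. We consider two channels.

- **Broadcast.** All neighbours of the sender hear a transmission. Both [2] and [6] use this property of radio to let nodes learn their neighbours' positions with one transmission each.
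- **Unicast.** Only one addressed neighbour hears it.

A **memoryless gossip protocol** satisfies four conditions.

- **(M1)** Between rounds, the only variable stored at node $v$ is its estimate $x_v$.
- **(M2)** Each round has a fresh i.i.d. seed $\omega$, consisting of the initiator and all coin flips. At first only the initiator is awake. Any other node does nothing until it hears a transmission and wakes up. The transmissions and new value of an awake node depend only on the network, the seed, its old value, and what it has heard in each slot of this round.
- **(M3)** Every round preserves $\sum_v x_v$ and fixes constant vectors.
- **(M4)** A round has at most $n/16$ transmissions and at most $n/16$ awake nodes.

Condition (M4) excludes a single round that solves the whole problem. Nearest-neighbour gossip and box-path averaging satisfy all four conditions. Value-dependent rules with one real number per node were studied in a synchronous setting in [11].

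A state $x(t)$ is *$\varepsilon$-accurate* if
$$\|x(t)-\mu\mathbf 1\|_2\le\varepsilon\,\|x(0)-\mu\mathbf 1\|_2 .$$
The cost $C(\varepsilon,\delta)$ is the least $B$ such that, for every input, with probability at least $1-\delta$ an $\varepsilon$-accurate state is reached using at most $B$ transmissions. The papers [2, 6] take $\delta=\varepsilon$ and normalise by the larger quantity $\|x(0)\|_2$, so our upper bounds hold under their definition too.

Our protocols use the same knowledge as box-path averaging: each node knows $n$, $r$, its own position and its neighbours' positions. Packets carry $O(1)$ numbers and travel $O(\sqrt{n/\log n})$ hops. A round costs $O(\sqrt{n\log n})$ transmissions in the worst case, which is also the bound proved in [2] for its longest round when $\varepsilon=n^{-\alpha}$.

### Results

Throughout, $n$ is sufficiently large and $0<\delta\le1/2$. Theorems 1 and 2 hold on every *regular* network, as defined in Section 3. The random network is regular with probability $1-o(1)$.

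**Theorem 1 (strip gossip).** There is a memoryless protocol that averages an i.i.d. random set of nodes in each round and has the following property. For $0<\varepsilon\le1/2$, with probability at least $1-\delta$ it is $\varepsilon$-accurate after $O(\sqrt{n/\log n}\,\log\frac1{\varepsilon\delta})$ rounds. On the broadcast channel these rounds use at most
$$n+O\!\left(\frac{n}{\log n}\log\frac1{\varepsilon\delta}\right)$$
transmissions, and each node makes $1+O(\log\frac1{\varepsilon\delta}/\log n)$ of them in expectation.

**Theorem 2 (exact averaging).** There is a memoryless protocol that, with probability at least $1-\delta$, reaches $x=\mu\mathbf 1$ exactly within $O(\sqrt{n/\log n}\,\log\frac1\delta)$ rounds. Its cost is
$$C(0,\delta)=O\!\left(n+\frac{n}{\log n}\log\frac1\delta\right)\ \text{(broadcast)},\qquad C(0,\delta)=O\!\left(n\log\frac1\delta\right)\ \text{(unicast)}.$$
On both channels, the expected cost of reaching the exact average is $O(n)$. Each round applies a value-dependent doubly stochastic matrix, so the error never increases and the estimates stay in the range of the inputs.

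Call a protocol *oblivious* if the senders and addressees of its transmissions depend only on the network and the seed.

**Theorem 3 (lower bounds).** Consider any memoryless protocol on any $n$-node network in which each transmission is heard by at most $D$ nodes. Let $0\le\varepsilon\le1/4$.

- **(a)** $C(\varepsilon,\delta)\ge n/16$.
- **(b)** $C(\varepsilon,\delta)\ge \dfrac{n\ln(1/\delta)}{16(D+2)}$.
- **(c)** If the protocol is unicast and oblivious, with at most $R$ awake nodes per round, then
$$C(\varepsilon,\delta)\ge\frac n{32}\ln\frac1{4\max(\varepsilon^2,R/n)} .$$

On a regular network, $D=O(\log n)$ for broadcast and $D=1$ for unicast. Theorems 2 and 3 therefore give the following.

**Corollary.** For all $0\le\varepsilon\le1/4$ and $0<\delta\le 1/2$, the optimal cost of memoryless gossip on a regular network is
$$\Theta\!\left(n+\frac{n\log(1/\delta)}{\log n}\right)\ \text{(broadcast)},\qquad \Theta\big(n\log(1/\delta)\big)\ \text{(unicast)}.$$

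In the main regime of [2], $\varepsilon=\delta=n^{-\alpha}$, the best broadcast cost falls from $\Theta(n\log n)$ to the optimal $\Theta(n)$, and the answer becomes exact.

There is also a gain without overhearing. By Theorem 3(c), path averaging needs $\Omega(n\log n)$ transmissions to reach accuracy $n^{-\alpha}$ even with probability $1/2$. So does every oblivious unicast protocol whose rounds are as long as ours. Theorem 2 reaches the exact average with $O(n)$ expected unicast transmissions.

### Ideas taken from elsewhere

The cell decomposition and long-range exchanges come from [2], aggregation along a route from [6], and the use of clusters from [3]. Staying silent on hearing one's own value is the suppression rule of Trickle [12]. Our settling step resembles the construction of Walker's alias table [13]. Our alarm follows the "local checking and global reset" pattern [14]. The proof of Theorem 3(a) uses the rectangle argument from communication complexity.

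## 3. Geometry and two primitives

Put $m=\lceil\sqrt5/r\rceil=\Theta(\sqrt{n/\log n})$ and $\eta=n^{-1/5}$. Divide the square into $m\times m$ equal *cells*. Two nodes in the same cell, or in cells sharing a side, are neighbours. A *strip* is a horizontal row of cells.

The network is **regular** if:

- **(R1)** every cell contains between $n/(20m^2)$ and $6n/m^2$ nodes;
- **(R2)** every strip contains between $(1-\eta/2)n/m$ and $(1+\eta/2)n/m$ nodes.

**Lemma 1.** The random network is regular with probability $1-o(1)$.

*Proof.* A cell's population is binomial with mean $h=n/m^2\ge(2-o(1))\ln n$. By Chernoff's bounds, it violates (R1) with probability at most $e^{-0.8h}+2^{-6h}=O(n^{-3/2})$. A strip violates (R2) with probability at most $2\exp(-\eta^2n/(12m))\le2\exp(-n^{1/10}/12)$. Take a union bound over the $m^2\le n$ cells and the $m$ strips. ∎

Fix a regular network for Sections 3–5. Its maximum degree is $O(\log n)$, and a packet can be routed between any two nodes, cell by cell, in at most $2m$ hops.

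Let $V_1,\dots,V_m$ be the node sets of the strips, which we call *groups*. In Section 5 one node is removed from $V_1$. In either case the sizes $N_i=|V_i|$ satisfy
$$N_-:=(1-\eta)\frac nm\ \le\ N_i\ \le\ (1+\eta)\frac nm=:N_+ .$$
The nodes do not know the $N_i$. A group is **flat** if all its nodes hold the same value.

A **survey** of a group gives the packet the group's size, the sum of its values, and its minimum and maximum values with the positions of nodes holding them. A **write** sets all values in a group to a given number.

**Lemma 2.** On the unicast channel, a survey or a write costs $O(n/m)$ transmissions. On the broadcast channel, a write costs $O(m)$, and a survey costs $O(m)$ plus at most one *reply* from each node of the group. A survey of a flat group has no replies.

*Proof.* The packet traverses the strip. In each cell it is held by a uniformly chosen member of the group, called the *carrier*. The nodes of a cell are mutual neighbours, so they know one another's positions.

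With unicast, the carrier polls or informs each member separately. This costs $O(N_i+m)=O(n/m)$ in total.

With broadcast, one announcement per cell performs a write. For a survey, the carrier announces its own value. Every other member of the cell is then given one slot, in order of position, and replies with its value only if it differs from the announced one. The carrier now knows every value in the cell and updates the packet. ∎

Each round below uses $O(1)$ surveys and writes, and $O(m)$ other transmissions along a route through $O(m)$ cells. It therefore has $O(\sqrt{n\log n})$ transmissions and awake nodes, so (M4) holds.

## 4. Strip gossip: proof of Theorem 1

**One round.** The initiator lies in some group $V_I$. It chooses $J$ uniformly from $\{1,\dots,m\}$. The packet surveys $V_I$, moves along the initiator's column of cells to $V_J$, and surveys $V_J$ if $J\ne I$. It then writes the mean of $S=V_I\cup V_J$ to both groups, returning along the same column.

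**Convergence.** Let $\Phi=\|x-\mu\mathbf1\|_2^2$. Summing over ordered pairs, we have $\sum_{u,v}(x_u-x_v)^2=2n\Phi$. Averaging $S$ reduces $\Phi$ by
$$\frac1{2|S|}\sum_{u,v\in S}(x_u-x_v)^2 .$$
If $u\in V_i$ and $v\in V_j$, then $\mathbb P(u,v\in S)\ge\mathbb P(I=i,J=j)\ge(1-\eta)/m^2$. Also $|S|\le2N_+$. Hence the expected reduction is at least
$$\frac{m}{4(1+\eta)n}\cdot\frac{1-\eta}{m^2}\cdot2n\Phi\ \ge\ \frac{\Phi}{3m}.$$
So $\mathbb E\Phi_t\le e^{-t/(3m)}\Phi_0$. By Markov's inequality, the state after
$$T=\lceil3m\ln(1/(\varepsilon^2\delta))\rceil$$
rounds is $\varepsilon$-accurate with probability at least $1-\delta$.

**Total cost.** A group is flat at the end of the first round in which it is surveyed, and stays flat afterwards. So each node replies at most once in the entire execution. By Lemma 2, the first $T$ rounds cost at most $n+O(mT)$, which is the claimed bound.

**Cost per node.** The route stays in strips $I$ and $J$ and the initiator's column, and visits each cell $O(1)$ times. By (R1) and (R2), a given cell lies on the route with probability $O(1/m)$. At each visit, a given node of that cell is chosen as carrier with probability $O(m^2/n)$. It is the initiator with probability $1/n$. Each of these roles costs $O(1)$ transmissions, so the node's expected total is at most $1+O(Tm/n)$. ∎

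## 5. Exact averaging: proof of Theorem 2

There are two obstacles. First, a round can learn only $O(1)$ of the sizes $N_i$ and cannot store them, so in general it cannot compute $\mu$ even when all groups are flat. Second, flattening groups at random takes about $m\ln m$ rounds, which costs $\Theta(n\log n)$ with unicast. Section 5.1 handles the first obstacle and Section 5.2 the second.

Call the leftmost node $g$ of the bottom-left cell the **gauge**, and remove it from its group $V_1$. The two leftmost nodes $p_i,q_i$ of $V_i$ are its **probes**. By (R1) they lie in the leftmost cell of the strip, so all these roles are determined by local positions.

The **level** is $c=x_g$. The **reading** of group $i$ is $y_i=x_{p_i}$. Both are ordinary estimates, not extra variables.

We use the following operation. Let $A,B$ be disjoint node sets on which $x$ takes constant values $a\ne b$. To *transfer* $\Delta$ from $A$ to $B$ is to replace these values by $a-\Delta/|A|$ and $b+\Delta/|B|$. Suppose that
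$$\gamma:=\frac{\Delta}{a-b}\in[0,\min(|A|,|B|)].\tag{1}$$
Then the transfer is the action of a symmetric stochastic matrix: its entries between $A$ and $B$ equal $\gamma/(|A||B|)$, and all remaining weight is on the diagonal.

### 5.1 Levelling

Let $k=|\{i:y_i\ne c\}|$. Call the state *one-sided* if all $y_i\ge c$ or all $y_i\le c$. A **levelling step** draws $J$ uniformly from $\{1,\dots,m\}$. It does nothing if $k=0$. Otherwise it applies one of three rules, breaking ties by index.

- **Settle** (the state is not one-sided). Let $i$ have the smallest reading above $c$, and let $j$ have the largest reading below $c$. Transfer
$$\Delta=\min\{N_i(y_i-c),\,N_j(c-y_j)\}$$
from $V_i$ to $V_j$.

- **Sample** (one-sided, $k>3m/4$). Put $j=J$ and $c'=y_J$. Transfer $c'-c$ from $V_j$ to $\{g\}$. If $c'=c$, do nothing.

- **Estimate** (one-sided, $1\le k\le3m/4$). Let $j$ maximise $|y_j-c|$, and put
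$$L=N_j(y_j-c)+N_-\sum_{i\ne j}(y_i-c),\qquad c'=c+L/n .$$
Transfer $c'-c$ from $V_j$ to $\{g\}$.

A step changes at most two groups. Which groups these are depends only on $c$, $y$ and $J$, and theirs are the only sizes it needs.

All three rules satisfy (1) whenever the groups they change are flat. For Settle this holds because $y_i-c$ and $c-y_j$ are both at most $y_i-y_j$. For the other two rules it holds because $c'$ lies between $c$ and $y_j$. In the case of Estimate, this is because $L$ has the sign of $y_j-c$ and $|L|\le\sum_iN_i|y_i-c|\le n|y_j-c|$.

**Lemma 3.** Suppose all groups are flat. For each integer $s\ge1$, with probability at least $1-(2/3)^s$, levelling reaches $x=\mu\mathbf1$ within $(s+5)(m+1)$ steps.

*Proof.* The groups remain flat. A Settle step brings at least one more group to the level, and moves no group off the level or across it. So at most $m$ consecutive Settle steps lead to a one-sided state.

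Divide the rest of the execution into *stages*. A stage consists of one Sample or Estimate step, which changes the level to $c'$, and the Settle steps that follow until the state is one-sided again. It has at most $m+1$ steps. Write $k$ and $k'$ for the numbers of groups off the level at its start and end.

*Claim 1. A Sample stage has $k'\le3m/4$ with conditional probability at least $1/3$.*

Sort the groups by their readings at the start of the stage, and let $h$ be the rank of $J$. After the Sample step, at most $h$ groups lie below $c'=y_J$ and at most $m-h+1$ lie above it. Both counts allow for group $J$ itself. Settling empties one side and enlarges neither, so $k'\le\max(h,m-h+1)$. This is at most $3m/4$ when $m/4+1\le h\le3m/4$. That event has probability at least $1/2-2/m\ge1/3$.

*Claim 2. An Estimate stage has $k'\le\min(k,\,1+30\eta k)$. If $k=1$, then $k'=0$.*

The rules are symmetric under $x\mapsto-x$, so assume that all $y_i\ge c$. The gauge holds $c$, so the total excess above the level is
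$$F:=\sum_iN_i(y_i-c)=n(\mu-c).$$
Comparing terms gives $0<L\le F\le(N_+/N_-)L\le(1+3\eta)L$.

Let $z_i$ be the reading of group $i$ just after the Estimate step, minus $c'$. Conservation of the sum gives
$$\sum_iN_iz_i=n(\mu-c')=F-L\in[0,3\eta L].\tag{2}$$
Let $A=\{i:z_i>0\}$. The step raises the level and raises no reading, so $|A|\le k$. At least $m/4$ groups were at the old level, and each of them has $z_i=-L/n$. Since the sum in (2) is nonnegative,
$$\sum_{i\in A}N_iz_i\ \ge\ \frac m4\,N_-\,\frac Ln\ \ge\ \frac L5.\tag{3}$$

Settle steps preserve $\sum_iN_i(y_i-c')=F-L\ge0$. The stage ends in a one-sided state, so no group then lies below $c'$. Every group still off the level belongs to $A$, and hence $k'\le k$. If $k=1$, then $L=F$, so no group lies above $c'$ either, and $k'=0$.

The groups of $A$ are drained in increasing order of $z_i$, because a partly drained group remains the lowest one above the level. So the groups left above the level are at most one partly drained group and a set $U\subseteq A$ untouched by settling. The members of $U$ have the $|U|$ largest values of $z_i$ in $A$. Their excess is part of the final total $F-L$. By (2) and (3),
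$$3\eta L\ \ge\ \sum_{i\in U}N_iz_i\ \ge\ N_-\frac{|U|}{k}\sum_{i\in A}z_i\ \ge\ \frac{N_-}{N_+}\cdot\frac{|U|}{k}\cdot\frac L5\ \ge\ \frac{|U|\,L}{10k}.$$
Thus $|U|\le30\eta k$, which proves Claim 2.

By Claim 1, with probability at least $1-(2/3)^s$ we have $k\le3m/4$ after at most $s$ stages. By Claim 2, all later stages are Estimate stages. After three of them,
$$k\le1+30\eta+(30\eta)^2+(30\eta)^3m<2,$$
since $\eta^3m\le n^{-1/10}$. After at most one more, $k=0$. All nodes then hold the same value, which is $\mu$ by conservation of the sum. The number of steps is at most $m+(s+4)(m+1)$. ∎

### 5.2 The full protocol

Call group $i$ **flagged** if $x_{p_i}\ne x_{q_i}$. A flagged group is visibly not flat, but an unflagged group may also fail to be flat. When the protocol discovers such a group, it uses the disagreement inside it to flag every group. Each group is then flattened exactly once more, which avoids the coupon-collector loss.

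**One round.**

1. The initiator sends a packet to the gauge. The packet then travels up the leftmost column of cells and reads every probe.
2. If some group is flagged, survey the first flagged group, write its mean to it, and end the round.
3. Otherwise, draw $J$. Survey $V_J$ and the groups that the levelling step would change, once each. If all of them are flat, perform the levelling step. If not, raise an alarm.

Step 1 takes $O(m)$ transmissions. The packet needs to hold only $O(1)$ numbers: the first flagged index, $c$, $k$, $\sum_i(y_i-c)$, and the indices and readings of the groups nearest above, nearest below and farthest from $c$. These numbers and the surveys determine the levelling step. It is carried out with at most two writes and one message to the gauge.

**The alarm.** At this point no group is flagged, and some surveyed group $V_u$ is not flat. Its survey identifies a node $w\in V_u$ whose value differs from $x_{p_u}=x_{q_u}$. Average $w$ with $p_u$. This flags $V_u$.

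Now spread the flag from $V_u$ to the top group, and from $V_u$ to the bottom group, one group at a time. Suppose $V_i$ is flagged and both probes of the next group $V_{i'}$ hold $z$. The probes of $V_i$ hold distinct values $a,b$, which we name so that $a\ne z$. Choose $\gamma\in\{1/2,1/3\}$ such that
$$a-\gamma(a-z)\ne b .$$
Transfer $\gamma(a-z)$ from the probe holding $a$ to $p_{i'}$. Both groups are now flagged.

The alarm therefore flags all groups, using $O(m)$ transmissions and only transfers that satisfy (1).

Every operation of the protocol is a set average or a transfer satisfying (1). So each round applies a doubly stochastic matrix, and (M1)–(M4) hold.

### 5.3 Analysis

A round that ends in step 2 removes one flag and creates none. So after at most $m$ rounds no group is flagged.

Suppose that some group $V_u$ is then not flat. Levelling steps change only flat groups and leave them flat. Until an alarm occurs, therefore, no flag appears and $V_u$ is unchanged. Each round in this period has $J=u$ with probability $1/m$, and such a round raises an alarm. Hence, with probability at least $1-\delta/2$, an alarm occurs within $\lceil m\ln(2/\delta)\rceil$ rounds. The next $m$ rounds flatten all $m$ groups.

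Once all groups are flat they stay flat, and every round performs a levelling step with fresh randomness. In particular, there is at most one alarm in the whole execution.

Apply Lemma 3 with $s=\lceil3\ln(2/\delta)\rceil$, for which $(2/3)^s\le\delta/2$. With probability at least $1-\delta$, the exact average is reached within
$$T=2m+\lceil m\ln(2/\delta)\rceil+(s+5)(m+1)=O(m\log(1/\delta))$$
rounds.

With unicast, each round costs $O(n/m)$, so the total is $O(n\log(1/\delta))$.

With broadcast, each round costs $O(m)$ plus replies. A group is surveyed while not flat at most three times: once before the alarm round, once in it, and once after it. So there are at most $3n$ replies, and the total is at most $3n+O(m^2\log(1/\delta))$.

The protocol does not depend on $\delta$, and these bounds hold for every $\delta\le 1/2$. Integrating the tails gives expected cost $O(n)$ on both channels. ∎

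## 6. Lower bounds: proof of Theorem 3

A round without transmissions changes nothing: only the initiator is awake, and (M3) forces it to keep its value.

Let $\mathcal X$ be the set of vectors in $\{-1,1\}^n$ with exactly $\lfloor n/2\rfloor$ positive entries. They all have the same mean $\mu$, with $|\mu|\le1/n$, and they satisfy $\|x-\mu\mathbf1\|_2\le\sqrt n$. Also $|\mathcal X|\ge2^n/(n+1)$.

### (a) A linear number of transmissions is necessary

Silence can carry information, so we cannot simply assume that every node must transmit.

Fix all the seeds. Call $x\in\mathcal X$ *good* if its execution becomes $\varepsilon$-accurate using at most $n/16$ transmissions. For good $x$, let $t(x)\ge1$ be the first round after which the state is accurate. Let $\ell$ be the number of transmissions up to then, and $S$ the set of their senders. The *key* of $x$ is $(\ell,S,x|_S)$.

Suppose that good inputs $x,x'$ have the same key. Through round $\min(t(x),t(x'))$, only nodes of $S$ transmit in either execution, and these nodes have the same inputs in both. By induction over slots, the two executions have identical transmissions during this period. In each execution, the first accurate round contains a transmission, so it is the round of the $\ell$-th transmission. Hence $t(x)=t(x')=:t$.

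Fix a node $v$, and consider the input obtained from $x$ by replacing $x_v$ with $x'_v$. By the same induction, its execution has the same transmissions through round $t$. Node $v$ behaves as it does on $x'$, and every other node behaves as it does on $x$. Subtracting the conservation law for $x$ from the one for this input gives
$$x'_v(t)-x_v(t)=x'_v-x_v .$$
This holds for every $v$, so
$$\|x'-x\|_2=\|x'(t)-x(t)\|_2\le2\varepsilon\sqrt n\le\sqrt n/2 .$$
Thus $x$ and $x'$ differ in at most $n/16$ coordinates.

Let $W=\sum_{j\le n/16}\binom nj$. The binary entropy bound gives $W\le2^{0.34n}$. There are at most $nW2^{n/16}$ keys, and at most $W$ good inputs share a key. So at most $n2^{3n/4}$ inputs are good, whatever the seeds.

Averaging over the seeds, some $x\in\mathcal X$ is good with probability at most $n(n+1)2^{-n/4}<1/2$. This proves (a). ∎

For (b) and (c), put $B=C(\varepsilon,\delta)$, which we may assume is finite. By (a), $B+n/16\le2B$.

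### (b) The cost of confidence

For $a\in\{0,1\}$, run one round with seed $\omega$ from the state $a\mathbf1$. Let $K_a(\omega)$ be its number of transmissions, and let $H_a(\omega)$ be the set of nodes that send or hear one. Write $\{a,b\}=\{0,1\}$, named so that
$$\rho:=\mathbb EK_a\ge\mathbb EK_b .$$
Let $Y(\omega)$ be $H_a(\omega)$, together with the initiator if $K_b(\omega)\ge1$. Then $|Y|\le(D+1)K_a+K_b$, and $|Y|\le n/16$ by (M4).

Let $x^v$ be the input equal to $b$ at $v$ and to $a$ elsewhere. We claim that if $v\notin Y(\omega)$, then the round leaves $x^v$ unchanged and costs exactly $K_a(\omega)$.

- If $v$ is not the initiator, it never wakes, and the round proceeds as it does from $a\mathbf1$.
- If $v$ is the initiator, then $v\notin Y$ implies $K_a=K_b=0$. Since $K_b=0$, node $v$ stays silent when it holds $b$, so nothing happens.

If $\rho=0$, then $x^v$ almost surely never changes, which contradicts $B<\infty$. So $\rho>0$. The two bounds on $|Y|$ give
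$$\sum_v\mathbb P(v\in Y)\le(D+2)\rho,\qquad\sum_v\mathbb E[K_a\mathbf 1_{v\in Y}]\le\rho n/16 .$$
By Markov's inequality, some node $v$ satisfies both
$$\mathbb P(v\in Y)\le4(D+2)\rho/n\quad\text{and}\quad\mathbb E[K_a\mathbf 1_{v\in Y}]\le\rho/2 .$$
Put $\lambda=8(D+2)/n$. Using $e^u\ge1+u$,
$$\mathbb E[e^{\lambda K_a}\mathbf 1_{v\notin Y}]\ \ge\ 1-\mathbb P(v\in Y)+\lambda\rho/2\ \ge\ 1 .$$
Therefore
$$Z_t=\prod_{j\le t}e^{\lambda K_a(\omega_j)}\mathbf 1_{v\notin Y(\omega_j)}$$
is a submartingale with $Z_0=1$.

Let $\tau$ be the first $t$ with $\sum_{j\le t}K_a(\omega_j)>B$. It is almost surely finite, and $Z_{t\wedge\tau}\le e^{\lambda(B+n/16)}\le e^{2\lambda B}$. If $Z_\tau>0$, the execution on $x^v$ has made more than $B$ transmissions without changing its state. So $\mathbb P(Z_\tau>0)\le\delta$. Optional stopping gives
$$1\le\mathbb EZ_\tau\le e^{2\lambda B}\delta ,$$
which is (b). ∎

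### (c) Oblivious unicast protocols

Put $\theta=2\max(R,\varepsilon^2n)$. We may assume $\theta\le n/2$, since otherwise the claimed bound is negative.

Let $K$ be the cost of a round and $H$ the set of nodes that send or hear in it. The pairs $(K,H)$ are i.i.d. across rounds, and $|H|\le\min(R,2K)$. Let $\rho=\mathbb EK$, which is positive because $B<\infty$. By Markov's inequality, the set
$$U_0=\{v:\mathbb P(v\in H)\le4\rho/n\}$$
has at least $n/2$ nodes. Let $U_t$ consist of the nodes of $U_0$ that have neither sent nor heard anything in the first $t$ rounds.

Run the protocol on an input from $\mathcal X$. Each node of $U_t$ still holds its input, and so contributes at least $(1-1/n)^2$ to the squared error. Hence an $\varepsilon$-accurate state has $|U_t|<\theta$.

Let $\tau$ be the first time at which $|U_t|<\theta$ or the total cost exceeds $B$. Then $\mathbb P(|U_\tau|<\theta)\ge1-\delta\ge1/2$. Wald's identity gives $\rho\,\mathbb E\tau\le B+n/16\le2B$.

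For $t<\tau$, the next round removes a fraction $f\le R/\theta\le1/2$ of $U_t$, and the conditional mean of $f$ is at most $4\rho/n$. Since $-\ln(1-f)\le2f$ on $[0,1/2]$,
$$\frac12\ln\frac n{2\theta}\ \le\ \mathbb E\ln\frac{|U_0|}{|U_\tau|}\ \le\ \frac{8\rho}n\,\mathbb E\tau\ \le\ \frac{16B}n .$$
This is (c). ∎

**Remark (the normalisation of [2]).** Suppose error is measured relative to $\|x(0)\|_2$. The proofs of (a) and (c) are unchanged, because their inputs have norm $\sqrt n$. The proof of (b) is unchanged when $\varepsilon\le1/(2\sqrt n)$, because $x^v$ is then still inaccurate. For larger $\varepsilon\le 1/4$ with $\delta=\varepsilon$, part (a) already matches the broadcast upper bound. So $\Theta(n+n\log(1/\varepsilon)/\log n)$ is also the optimal broadcast cost under the accuracy criterion of [2].

## 7. Scope

Like the analyses in [2, 6], ours assumes reliable links and real-valued messages, and it charges for transmitting but not for listening or delay. Reliability matters for the broadcast survey, which treats silence as agreement.

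Strip gossip has no distinguished nodes and spreads its load evenly. The exact protocol uses the exact value of $n$ and concentrates traffic in one column of cells. We do not know whether the bounds of Theorem 2 can be achieved with evenly spread load.

## References

1. S. Boyd, A. Ghosh, B. Prabhakar, D. Shah. Randomized gossip algorithms. *IEEE Trans. Inf. Theory* 52, 2006.
2. A. G. Dimakis, A. D. Sarwate, M. J. Wainwright. Geographic gossip: efficient aggregation for sensor networks. *IPSN*, 2006. arXiv:cs/0602071.
3. W. Li, H. Dai, Y. Zhang. Location-aided fast distributed consensus in wireless networks. *IEEE Trans. Inf. Theory* 56, 2010.
4. H. Narayanan. Geographic gossip on geometric random graphs via affine combinations. arXiv:cs/0612012.
5. K. I. Tsianos, M. G. Rabbat. Multiscale gossip for efficient decentralized averaging in wireless packet networks. arXiv:1011.2235.
6. F. Bénézit, A. G. Dimakis, P. Thiran, M. Vetterli. Order-optimal consensus through randomized path averaging. *IEEE Trans. Inf. Theory* 56, 2010. arXiv:0802.2587.
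7. A. G. Dimakis, S. Kar, J. M. F. Moura, M. G. Rabbat, A. Scaglione. Gossip algorithms for distributed signal processing. *Proc. IEEE* 98, 2010. arXiv:1003.5309.
8. T. C. Aysal, M. E. Yildiz, A. D. Sarwate, A. Scaglione. Broadcast gossip algorithms for consensus. *IEEE Trans. Signal Process.* 57, 2009.
9. D. Üstebay, B. Oreshkin, M. Coates, M. Rabbat. Greedy gossip with eavesdropping. arXiv:0909.1830.
10. V. Saligrama, M. Alanyali. A token based approach to distributed computation in sensor networks. arXiv:1103.2289.
11. A. Olshevsky, J. N. Tsitsiklis. A lower bound for distributed averaging algorithms. arXiv:1003.5941.
12. P. Levis, N. Patel, D. Culler, S. Shenker. Trickle: a self-regulating algorithm for code propagation and maintenance in wireless sensor networks. *NSDI*, 2004.
13. A. J. Walker. An efficient method for generating discrete random variables with general distributions. *ACM Trans. Math. Softw.* 3, 1977.
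14. B. Awerbuch, B. Patt-Shamir, G. Varghese, S. Dolev. Self-stabilization by local checking and global reset. *WDAG*, 1994.
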